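\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand\bp{{\mathbb P}}
\newcommand\bc{{\mathbb C}}
\newcommand\bz{{\mathbb Z}}
\newcommand\bb{{\mathbb B}}
\newcommand\cC{{\mathcal C}}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\tr{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Rotations and the braid monodromy of Kummer covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Artal, Cogolludo and Ortigas showed how to lift the braid monodromy of a plane curve through a Kummer cover and how to make the result generic. We give a short proof of both steps, including their explicit formulas. The lifting formulas follow from one lemma on rotations along a Jordan curve. The passage to a generic projection uses neither perturbed normal forms nor auxiliary lines.
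\end{abstract}

\maketitle

\section*{Introduction}

The Kummer transform $\bar\cC_n$ of a plane curve $\bar\cC=\{F(X,Y,Z)=0\}$ is the curve $F(X^n,Y^n,Z^n)=0$. Fermat curves, Zariski's cuspidal sextics and the Hesse arrangement arise in this way from lines, conics and cubics. The main result of Artal, Cogolludo and Ortigas~\cite{ACO} is a procedure that lifts a braid monodromy from $\bar\cC$ to $\bar\cC_n$ and then makes it generic by explicit substitutions. It is spread over Propositions 2.5, 3.4, 3.7, 4.1--4.6 and~4.9 of that paper (arXiv numbering), which we collect in Theorem~\ref{thm-main}. The recent survey~\cite{Artal} refers to~\cite{ACO} for this procedure, and we know of no other proof. Related doubling constructions appear in~\cite{AK} and~\cite[\S8]{Suciu}.

Our proof uses no statement of~\cite{ACO} and simplifies its three computational steps. The first is the action of the cover on braids. In~\cite{ACO} it is found for a \emph{circular} system of generators, through inductions on four families of words, and is then converted to a \emph{radial} system. We use only the fact that a rotation along a Jordan curve around the origin lifts to a rotation. Each set of formulas is read off directly from one description of such rotations (Lemma~\ref{lema-rot}), with no induction, no conversion and no use of the relation $\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}$.

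The second step concerns vertical tangents. In~\cite{ACO} the cusp is treated by perturbing a model equation and solving its discriminant, and nodes and inflection points are left to similar computations. Here Rouch\'e's theorem counts the new tangencies for any germ, one trace identity settles nodes and cusps together, and a tree settles inflection points. The third step concerns arrangements containing vertical lines. We take the old base coordinate as the coordinate on the new fibers. The new braids are then copies of the paths chosen in the base.

Several ingredients are borrowed. The covering argument of \S\ref{sec-pencil}, the change of line at infinity and the separation of the points of a fiber follow~\cite{ACO}. The rotation is a generator in the presentation of the annular braid group by Kent and Peifer~\cite{KP}. That it lifts to a rotation is known from the work of Bessis, Digne and Michel on centralizers~\cite{BDM}, see~\cite[\S3]{GW}, and Lemma~\ref{lema-rot} is a variant of Sergiescu's cycle relation~\cite{Se}. The sorting of transpositions in \S\ref{sec-tangent} goes back to L\"uroth and Clebsch~\cite{Cl}. The trace identity is classical in the theory of elliptic fibrations; for general results on factorizations of $3$-braids see~\cite{Or}.

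Conventions and the statement occupy \S\ref{sec-settings}. The pencil is lifted in \S\ref{sec-pencil} and the braids in \S\ref{sec-roots}. The projection is made generic in \S\ref{sec-def}, and \S\ref{sec-ex} contains two examples.

\section{Settings: monodromies and statement}\label{sec-settings}

\subsection{Braid monodromy.}
\mbox{}

Paths are composed from left to right, $a^b:=b^{-1}ab$ and $b*a:=bab^{-1}$. A \emph{diagram system} for $p_1,\dots,p_d\in\bc$ is a simple arc from $p_1$ to $p_d$ visiting the points in this order. The counterclockwise half-twists $\sigma_i$ along its pieces $A_i$, from $p_i$ to $p_{i+1}$, are Artin generators of $\bb_d$. During $\sigma_i$, each of the two moving points keeps to its own right. We write $\Delta_{a,b}$ for the Garside element of the strands $a,\dots,b$, and $\Delta_d:=\Delta_{1,d}$. The central braid $\Delta_d^2$ is a full rigid turn.

Let $\bar\cC\subset\bp^2$ be a reduced curve of degree $d$ missing $P_y:=[0:1:0]$. Its equation $f(x,y)$ in the complement of $\bar L_\infty:=\{Z=0\}$ can be taken monic in $y$. Let $B\subset\bc$ be a finite set containing all $t$ such that $L_t:=\{x=t\}$ is not transversal to the curve. Let $D$ be a closed disk with $B$ in its interior, and fix $t_0\in\partial D$. The roots of $f(t,\cdot)$ define a morphism $\nabla:\pi_1(D\setminus B;t_0)\to\bb_d$.

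A list $(\gamma_1,\dots,\gamma_r)$ of meridians of the points $t_1,\dots,t_r$ of $B$ is a \emph{geometric basis} if their tails run along the right-hand side of a diagram system in $D$ for $t_0,t_1,\dots,t_r$. Then $\gamma_r\cdots\gamma_1=\partial D$, and the tails can be taken disjoint except at~$t_0$. The list of braids $\tau_i:=\nabla(\gamma_i)$ is a \emph{braid monodromy} of $\bar\cC$, and its \emph{product} is $\tau_r\cdots\tau_1$. We use Artin's theorem~\cite[Theorem~1.9]{Bi} in the following form: the geometric bases are exactly the lists of meridians, one for each point of $B$, whose product is $\partial D$; they form one orbit under the \emph{Hurwitz moves} $(g,h)\mapsto(h,h*g)$ on consecutive entries.

Call a line \emph{good} if it is transversal to $\bar\cC$ except at one point at most, this point being either a simple tangency or a singular point whose tangent cone does not contain the line. A monodromy is \emph{generic at infinity} if the line at infinity is transversal to $\bar\cC$. It is \emph{generic} if, in addition, all lines through the projection point are good.

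Given $t\in B$, let $P_s=(t,b_s)$, $1\le s\le\kappa$, be the points of the curve on $L_t$. Fix small disjoint disks $U_s$ centered at $b_s$, and a small disk $D_t$ centered at $t$ over which all roots stay in the interior of $\bigcup U_s$. We let the tail of $t$ end on $\partial D_t$.

\begin{dfn}
A diagram system in the fiber over the end of the tail is \emph{adapted} if it meets each $U_s$ in a single subarc. We then number the disks so that $U_s$ carries the strands $a_s,\dots,a_{s+1}-1$, where $1=a_1<\dots<a_{\kappa+1}=d+1$. The braid of $t$ has an \emph{adapted decomposition}
\begin{equation}\label{eq-dec}
\tau=\beta*(\mu_1\cdots\mu_\kappa),
\end{equation}
where $\beta$ is the motion along the tail and $\mu_s$ is the motion in $U_s$ along $\partial D_t$.
\end{dfn}

\subsection{Kummer transforms.}
\mbox{}

Fix real numbers $y_1>\dots>y_k>0$ and use $[0,y_1]$ as a diagram system for $y_1,\dots,y_k,0$. The group $\bb_{k,1}$ of braids of $k$ points in $\bc^*$ is the subgroup of $\bb_{k+1}$ generated by $\sigma_1,\dots,\sigma_{k-1},\sigma_k^2$, see~\cite{KP}. Let $n\ge2$, $N:=nk$ and $\phi(z):=z^n$. Taking preimages of configurations under $\phi$ defines a morphism
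\[
\rho:\bb_{k,1}\to\bb_{N,1}.
\]
Put $\xi:=\exp(2\pi\sqrt{-1}/n)$ and $z_i:=y_i^{1/n}>0$. As in~\cite{ACO}, we consider two diagram systems upstairs. Both end with the segment from $p_N$ to $p_{N+1}=0$. Below, $1\le i\le k$ and $0\le j<n$.
\begin{itemize}
\item \emph{Circular}: $p_{(i-1)n+j+1}=z_i\xi^j$. The system follows the circle $|y|=z_i$ counterclockwise from $z_i$ to $z_i\xi^{n-1}$. If $i<k$, it then spirals in to $z_{i+1}$ through the remaining sector.
\item \emph{Radial}: $p_{jk+i}=z_i\xi^j$. The system follows the segment from $z_1\xi^j$ to $z_k\xi^j$. If $j<n-1$, it then spirals out to $z_1\xi^{j+1}$ through the next sector.
\end{itemize}
In either case the Artin generators are denoted by $s_1,\dots,s_N$, and
\[
\delta_{a,b}:=(s_bs_{b+1}\cdots s_N)(s_Ns_{N-1}\cdots s_a),\qquad 1\le a\le b\le N.
\]

Suppose that $\bar\cC$ has degree $k$ and does not contain $\bar L_Y:=\{Y=0\}$. An \emph{extended braid monodromy} of $\bar\cC$ is a braid monodromy $(\tau_1,\dots,\tau_r,\tau_0)$ of $\bar\cC\cup\bar L_Y$, where $0$ is included in $B$ and $\tau_0$ is its braid. Its entries lie in $\bb_{k,1}$. Forgetting the constant strand gives a braid monodromy of $\bar\cC$.

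\subsection{Statement.}

\begin{thm}[Artal--Cogolludo--Ortigas]\label{thm-main}
Let $(\tau_1,\dots,\tau_r,\tau_0)$ be an extended braid monodromy, with product $c$, of a curve $\bar\cC$ of degree~$k$.
\begin{enumerate}
\item\label{m1} The image under $\rho$ of
\[
(\tau_1,\dots,\tau_r,\ \tau_1^{\tau_0},\dots,\tau_r^{\tau_0},\ \dots,\ \tau_1^{\tau_0^{n-1}},\dots,\tau_r^{\tau_0^{n-1}},\ \tau_0^n)
\]
is an extended braid monodromy of $\bar\cC_n$.

\item\label{m2} Let $1\le i<k$. In the circular system,
\[
\rho(\sigma_i)=\prod_{a=(i-1)n+1}^{in}\delta_{a,a+n}*s_a,\qquad
\rho(\sigma_k^2)=\delta_{N-n+1,N}.
\]
In the radial system,
\[
\rho(\sigma_i)=\prod_{j=0}^{n-1}s_{jk+i},\qquad
\rho(\sigma_k^2)=\delta_{k,N}\prod_{j=1}^{n-1}(s_{jk+k-1}\cdots s_{jk+1})^{-1}.
\]

\item\label{m3} Appending $\rho(\Delta_{k+1}^{2n}c^{-n})$ makes the monodromy in~\eqref{m1} generic at infinity.
\end{enumerate}
The remaining parts hold whether or not the curve is a Kummer transform.
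\begin{enumerate}
\setcounter{enumi}{3}
\item\label{m4} A monodromy which is generic at infinity becomes generic when each entry~\eqref{eq-dec} is replaced by the lists $\beta*F_1,\dots,\beta*F_\kappa$, in any order, where $F_s$ is a certain list of braids in $U_s$ with product $\mu_s$. If $P_s$ is singular and $L_t$ is not in its tangent cone, then $F_s=(\mu_s)$. If $\nu$ is the intersection number of the curve and $L_t$ at $P_s$, then in suitable Artin generators for $U_s$:
\[
\renewcommand\arraystretch{1.2}
\begin{array}{l|c|c}
P_s&\mu_s&F_s\\\hline
\text{smooth point}&\sigma_{\nu-1}\cdots\sigma_1&(\sigma_1,\dots,\sigma_{\nu-1})\\
\text{node, }\nu=3&\sigma_1\sigma_2\sigma_1&(\sigma_2^{\sigma_1},\sigma_1^2)\\
\text{ordinary cusp, }\nu=3&(\sigma_2\sigma_1)^2&(\sigma_1^{\sigma_2},\sigma_2^3)
\end{array}
\]

\item\label{m5} Let $\bar\cC_h$ be an arrangement of $d$ lines, missing $P_y$ and transversal to $\bar L_\infty$. Take a braid monodromy of $\bar\cC_h$, with adapted decompositions~\eqref{eq-dec}. Let $v_1,\dots,v_q\in B$ be numbered in the order of the geometric basis. A generic braid monodromy of $\bar\cC_h\cup\bar L_{v_1}\cup\dots\cup\bar L_{v_q}$ is obtained by replacing the braid of each $t\in B$ by the list, for $s=\kappa,\dots,1$, of
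\[
\begin{cases}
\beta*\Delta^2_{a_s,a_{s+1}-1}&\text{if }t\notin\{v_1,\dots,v_q\},\\[2pt]
\bigl(\beta\,(\sigma_{d+j-1}^{-1}\cdots\sigma_{d+1}^{-1})(\sigma_d\cdots\sigma_{a_{s+1}})\bigr)*\Delta^2_{a_s,a_{s+1}}&\text{if }t=v_j,
\end{cases}
\]
appending $\Delta^2_{d+1,d+q}$, and deleting trivial entries.
\end{enumerate}
\end{thm}

Products with an empty range are trivial. The choices in \eqref{m4} and~\eqref{m5} are immaterial, see Remark~\ref{obs-choices}.

\begin{obs}
The braids $\delta_{a,a+n}*s_a$ are the $\alpha_{i,j}$ of~\cite[Lemma~3.3(3)]{ACO}, in the last form given there. In~\eqref{m5}, that paper writes $\Delta_{a_\kappa,a_{\kappa+1}}\cdots\Delta_{a_{s+1},a_{s+2}}$ in place of $\sigma_d\cdots\sigma_{a_{s+1}}$. The resulting braid is the same, because $\Delta_{a,b}=(\sigma_{b-1}\cdots\sigma_a)\Delta_{a+1,b}$ and each extra factor $\Delta_{a+1,b}$ commutes with the later factors and with $\Delta^2_{a_s,a_{s+1}}$.
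\end{obs}

\section{Lifting the pencil}\label{sec-pencil}

\begin{proof}[Proof of Theorem~\ref{thm-main}\eqref{m1}]
The roots of $f(t^n,y^n)$ are the preimages under $\phi$ of the roots of $f(t^n,y)$. Hence $\phi^{-1}(B)$ plays the role of $B$ for $\bar\cC_n\cup\bar L_Y$, and the monodromy morphism of this curve is $\rho\circ\nabla\circ\phi_*$.

Let $(\gamma_1,\dots,\gamma_r,\gamma_0)$ be the given geometric basis, and lift loops from a fixed $n$-th root of $t_0$. The lifts of $\gamma_0^{-j}$, $0\le j<n$, end at the $n$ different roots of $t_0$. So, for $1\le i\le r$, the loops $\gamma_i^{\gamma_0^j}$ lift to meridians of the $n$ preimages of $t_i$. The loop $\gamma_0^n$ lifts to a meridian of $0$. With $g:=\gamma_r\cdots\gamma_1$, the product of these loops, listed as in the statement, is
\[
\gamma_0^n\,g^{\gamma_0^{n-1}}\cdots g^{\gamma_0}\,g=(\gamma_0g)^n=(\partial D)^n,
\]
which lifts to the boundary of the disk $\phi^{-1}(D)$. By Artin's theorem the lifts form a geometric basis.
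\end{proof}

The lifted monodromy thus has product $\rho(c^n)$. The proof only requires $f$ to be monic of degree $k$ in $y$. It therefore also covers curves through $P_y$ with tangent cone $\bar L_\infty$, as in~\cite[Remark~2.1]{ACO}.

\section{The rotation of $n$-th roots}\label{sec-roots}

Let $\Gamma$ be a positively oriented Jordan curve through some of the marked points. The \emph{rotation along} $\Gamma$ is the braid that slides each of these points along $\Gamma$ to the next one and fixes the other marked points. If $\Gamma$ surrounds $0$, then $\phi^{-1}(\Gamma)$ is again a Jordan curve around $0$, and by definition
\begin{equation}\label{eq-lift}
\rho(\text{rotation along }\Gamma)=\text{rotation along }\phi^{-1}(\Gamma).
\end{equation}

\begin{lema}\label{lema-rot}
Consider any diagram system $A_1\cup\dots\cup A_N$, $N\ge1$, for $p_1,\dots,p_{N+1}$, with generators $s_1,\dots,s_N$. Let $a\le b\le N$, and let $E$ be an arc from $p_b$ to $p_a$ meeting the system only at its ends. Suppose that $\Gamma:=A_a\cup\dots\cup A_{b-1}\cup E$ is a positively oriented Jordan curve with $p_{b+1},\dots,p_{N+1}$ inside and $p_1,\dots,p_{a-1}$ outside. Then the rotation along $\Gamma$ is $\delta_{a,b}$. If $a<b$, the half-twist along $E$ is $\delta_{a,b}*s_a$.
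\end{lema}

\begin{proof}
The union of $E$ and the system is a circle with an inner arc attached at $p_b$ and, if $a>1$, an outer arc attached at $p_a$. By the Schoenflies theorem we may assume that $p_i=i$, that the system is real, and that $E$ leaves $b$ below the real axis, turns around $N+1$ and returns above the axis to $a$.

During $s_b\cdots s_N$ the point at $b$ passes below $b+1,\dots,N+1$, which step to the left. During $s_N\cdots s_a$ it returns above the axis to position $a$; the former points step back, and $a,\dots,b-1$ step to the right. This is the rotation along $\Gamma$. It carries $E$ onto $A_a$, which gives the last assertion.
\end{proof}

We now prove Theorem~\ref{thm-main}\eqref{m2}. For $i<k$, a neighborhood of $[y_{i+1},y_i]$ is evenly covered by $\phi$. Hence $\rho(\sigma_i)$ is the product of the half-twists along the $n$ disjoint segments $[z_{i+1},z_i]\xi^j$.

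\subsection{The circular system.}
\mbox{}

These segments join $p_{a+n}$ to $p_a$, for $(i-1)n<a\le in$. Each one closes up one counterclockwise turn of the system. The later part of the system contains $0$ and so lies inside this turn. The earlier part, if any, contains the outermost point $p_1$ and so lies outside. By Lemma~\ref{lema-rot} the half-twist along the segment is $\delta_{a,a+n}*s_a$.

By the same lemma, $\sigma_k^2$ is the rotation along $|y|=y_k$ and $\delta_{N-n+1,N}$ is the rotation along $|y|=z_k$. Now apply~\eqref{eq-lift}.

\subsection{The radial system.}
\mbox{}

Here the segments are pieces of the system, so $\rho(\sigma_i)=\prod_js_{jk+i}$. Close the segment from $y_1$ to $y_k$ by a spiral making one counterclockwise turn around $0$. The preimage of this Jordan curve consists of the radial system from $p_1$ to $p_N$ and one closing spiral. Lemma~\ref{lema-rot} turns~\eqref{eq-lift} into
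\[
\rho(\sigma_k^2\sigma_{k-1}\cdots\sigma_1)=s_N^2s_{N-1}\cdots s_1.
\]
Divide on the right by $\rho(\sigma_{k-1}\cdots\sigma_1)=\prod_{j=0}^{n-1}(s_{jk+k-1}\cdots s_{jk+1})$, whose $n$ factors commute. The factor $j=0$ cancels, and the stated formula remains.\qed

\section{Deformations of the projection}\label{sec-def}

\subsection{From a special line at infinity to a transversal one.}

\begin{lema}\label{lema-inf}
Let $\bar\cC$ have degree $d$ and miss $P_y$. A braid monodromy with product $c$ becomes generic at infinity on appending $\Delta_d^2c^{-1}$.
\end{lema}

\begin{proof}
Take $t'\notin D$ and send the transversal line $\bar L_{t'}$ to infinity by means of the coordinates $\bigl(1/(t'-x),\,y/(t'-x)\bigr)$. The factor $1/(t'-x)$ has no zeros or poles on the disk $D$, so the braids over $D$ do not change. Complete the geometric basis by a last meridian, around the old line at infinity. Over a large circle the roots are now asymptotic to distinct multiples of the base coordinate. Hence the total product is $\Delta_d^2$, which determines the last braid.
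\end{proof}

Since $n$ full turns lift to one, $\rho(\Delta_{k+1}^{2n})=\Delta_{N+1}^2$. Lemma~\ref{lema-inf}, applied to $\bar\cC_n\cup\bar L_Y$ with product $\rho(c^n)$, proves Theorem~\ref{thm-main}\eqref{m3}.

\subsection{From special fibers to their points.}\label{sec-tilt}
\mbox{}

We begin the proof of Theorem~\ref{thm-main}\eqref{m4}. A reduced curve has only finitely many lines that are not good: line components, lines in the tangent cone of a singular point, lines through two singular points, tangents through a singular point, and inflectional or multiple tangents. As $\bar L_\infty$ is good, these lines meet it in finitely many points. So the projection
\[
u:=x+\varepsilon y,
\]
whose center lies on $\bar L_\infty$, has only good fibers for all small $\varepsilon\ne0$.

The discriminant has degree $d(d-1)$ for all small $\varepsilon$, including $\varepsilon=0$, because $\bar L_\infty$ is transversal. By continuity, the new critical values lie in the disks $D_t$, the braids along the tails and along the circles $\partial D_t$ are unchanged, and over $D_t$ the roots stay in $\bigcup U_s$. Thus $\tau$ is replaced by the conjugate under $\beta$ of a braid monodromy over $D_t$.

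Each new critical fiber has a single critical point, so each new braid is supported in one $U_s$. Braids in different disks commute. Hence Hurwitz moves sort them, unchanged, into lists $F_1,\dots,F_\kappa$ in any desired order. The list $F_s$ is a braid monodromy over $D_t$ of the roots in $U_s$, and its product is $\mu_s$.

\begin{lema}\label{lema-count}
Let $m$ be the multiplicity of the curve at $P_s$. Then $F_s$ consists of $\nu-m$ half-twists and, if $P_s$ is singular, one more braid corresponding to $P_s$.
\end{lema}

\begin{proof}
Parametrize a branch at $P_s$ by $z$. Let $m'$ be its multiplicity and $\nu'$ its intersection number with $L_t$. Then $dx/dz$ has order $\nu'-1$ at $0$. By Rouch\'e's theorem, $du/dz$ has $\nu'-1$ zeros near $0$, and $m'-1$ of them are at $0$. The other $\nu'-m'$ are simple tangencies, since the fibers are good. Sum over the branches.
\end{proof}

In particular $F_s=(\mu_s)$ if $P_s$ is singular and $L_t$ is not in its tangent cone.

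\subsection{From vertical tangents to simple tangencies.}\label{sec-tangent}
\mbox{}

It remains to verify the table. We may change $F_s$ by Hurwitz moves and choose the diagram system in $U_s$ freely. Translate $P_s$ to the origin.

\begin{proof}[Nodes and cusps]
Put $e=2$ for a node and $e=3$ for a cusp. Up to a constant factor and higher order terms, the three small roots of $f(x,\cdot)$ are $0,\pm x^{1/2}$ for the node and the three values of $x^{2/3}$ for the cusp. So $\mu_s$ is a half turn of three collinear points, or two thirds of a turn of a triangle. These are the braids in the table, and they are the products of the lists in the table. Both lists are simultaneously conjugate to $(\sigma_1,\sigma_2^e)$. It suffices to show that $F_s$ is as well.

By Lemma~\ref{lema-count} we may take $F_s=(h,g^e)$, with $g,h$ half-twists. For $v\in\bz^2$ let $T_v(w):=w+\det(v,w)v$. The morphism $\bb_3\to\SL_2(\bz)$ given by $\sigma_1\mapsto T_{(1,0)}$, $\sigma_2\mapsto T_{(0,1)}$ is onto, with kernel $\langle\Delta_3^4\rangle$~\cite[Appendix~A]{KT}. As $MT_vM^{-1}=T_{Mv}$, it sends $h,g$ to some $T_v,T_w$, and
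\[
\tr(T_w^eT_v)=2-e\det(v,w)^2.
\]
Since $g^eh=\mu_s$ is conjugate to $\sigma_2^e\sigma_1$, this trace is $2-e$. Thus $\det(v,w)=\pm1$, and we may assume it is $1$ because $T_{-v}=T_v$. Let $\eta\in\bb_3$ lift the matrix with columns $v,w$. Then $h,g$ have the same images and the same exponent sums as $\eta*\sigma_1,\eta*\sigma_2$, so they are equal to them.
\end{proof}

\begin{proof}[Smooth points]
For $\nu=1$ the list is empty. For $\nu>1$ the curve is locally a graph $u=\psi(y)$, where $\psi$ is a $\nu$-sheeted cover of $D_t$ with $\nu-1$ simple branch points. The strands over $u$ are the points of $\psi^{-1}(u)$. Extend the $i$-th tail in $D_t$ to its critical value. Its preimage contains one arc $E_i$ joining two points of the base fiber. Over a thin neighborhood of the tail, $\psi$ is a double cover on a disk around $E_i$ and is injective on the other components. So the $i$-th braid of $F_s$ is the half-twist along $E_i$.

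The arcs $E_i$ have disjoint interiors, because the tails do. Their transpositions generate a transitive group, because $\mu_s$ permutes the roots cyclically. Hence these $\nu-1$ arcs form a tree, for every geometric basis.

Fix a vertex $z$. As long as the first transposition moving $z$ is not last in the list, apply a Hurwitz move to it and its successor. If the successor fixes $z$, the first transposition moving $z$ advances by one place. Otherwise $((z\,a),(z\,b))$ becomes $((z\,b),(a\,b))$, and fewer transpositions move $z$. Eventually only the last one, say $(z\,z')$, moves $z$. Repeat with $z'$ and the preceding entries, and so on. In the resulting basis $E_1,\dots,E_{\nu-1}$ are the consecutive pieces of a simple arc. For this diagram system, $F_s=(\sigma_1,\dots,\sigma_{\nu-1})$.
\end{proof}

This completes the proof of Theorem~\ref{thm-main}\eqref{m4}.

\subsection{Line arrangements: from vertical lines to strands.}

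\begin{proof}[Proof of Theorem~\ref{thm-main}\eqref{m5}]
The only possible multiple point on $\bar L_\infty$ is $P_y$. So this line is good, and we project again by $u=x+\varepsilon y$. The finite critical values come from the affine multiple points, and they lie in the disks $D_t$.

Use $x=u-\varepsilon y$ as the coordinate on the fibers. The line $L_{v_j}$ gives the constant strand $v_j$. For $u\in D$, the strands of $\bar\cC_h$ lie in a disk $W_u$ of radius $O(\varepsilon)$ centered at $u$. Thus $W_u$ follows the path chosen in the base, while the braid of $\bar\cC_h$ takes place inside it. Prolong the diagram system in $W_{t_0}$ through $v_1,\dots,v_q$, so that the tails of these points run along its right-hand side.

Over $D_t$ and its tail, all motion takes place in a thin neighborhood of their union. If $t$ is none of the $v_j$, this neighborhood contains no constant strand. Then \S\ref{sec-tilt} gives the braids $\beta*\mu_s=\beta*\Delta^2_{a_s,a_{s+1}-1}$.

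If $t=v_j$, the neighborhood contains exactly one constant strand. The braid $\lambda:=\sigma_{d+j-1}^{-1}\cdots\sigma_{d+1}^{-1}$ brings it back along the tail to position $d+1$. So the braid group of the neighborhood has Artin generators $\lambda*\sigma_1,\dots,\lambda*\sigma_d$. As $\lambda$ commutes with $\beta$, we are reduced to $j=q=1$. The motion along the tail is then $\beta$, once the adapted system is prolonged by a suitable arc to the new strand.

Over $D_t$, return to the coordinate $y$ and write $u=t+\varepsilon w$. The new strand is at $y=w$, the others stay in $\bigcup U_s$, and the critical values are $w=b_1,\dots,b_\kappa$. Choose tails for $w$ that follow the diagram system backwards, keeping to their own right, up to $U_\kappa,\dots,U_1$. They define a geometric basis in this order. The tail leading to $U_s$ produces $\sigma_d\cdots\sigma_{a_{s+1}}$, up to braids inside the disks $U_1,\dots,U_\kappa$. The strands of the lines through $P_s$, including the new one, have the form $b_s+c_i(w-b_s)$ with distinct constants $c_i$. So the loop around $b_s$ produces the full twist $\Delta^2_{a_s,a_{s+1}}$ on them, and the trivial braid in the other disks. This twist commutes with all braids inside the disks, and the stated formula follows.

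Finally, let $u$ run along $\partial D$. The disk $W_u$ goes once around all the $v_j$, while its strands perform $\Delta_d^2$. This motion followed by the full twist of $v_1,\dots,v_q$ is the rigid turn $\Delta_{d+q}^2$. Hence Lemma~\ref{lema-inf} appends $\Delta^2_{d+1,d+q}$.
\end{proof}

\begin{obs}\label{obs-choices}
The following facts are not needed above, but they allow the substitutions to be made with any conjugating braids one happens to find.

Suppose that $\tau$ is written in the form~\eqref{eq-dec}, each $\mu_s$ being a full twist or a braid of the table. A power of $\tau$ is then a product of positive powers of Dehn twists about disjoint curves, and such a product determines the curves~\cite[\S3.3]{FM}. So if one decomposition of this shape is adapted, all of them are.

Two systems in $U_s$ giving $\mu_s$ the form in the table differ by an element of its centralizer in $\bb_\nu$. This centralizer is generated by $\mu_s$ and $\Delta_\nu^2$~\cite{BDM},~\cite[\S3]{GW}. Conjugating a list by its own product is a sequence of Hurwitz moves, so both systems give equivalent substitutions.
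\end{obs}

\section{Examples}\label{sec-ex}

Let $\hat\rho$ be $\rho$ followed by forgetting the constant strand. We use the radial system.

\subsection{Fermat curves.}
\mbox{}

The line $y=x+1$ has extended braid monodromy $(\sigma_1^2,1)$, and $\hat\rho(\sigma_1^2)=s_{n-1}\cdots s_1$. So $y^n=x^n+1$ has a monodromy made of $n$ copies of this braid, each coming from a smooth point with $\nu=n$. The braid at infinity is trivial. A generic monodromy therefore consists of $n$ copies of $(s_1,\dots,s_{n-1})$, as found by Moishezon~\cite{Mo}.

\subsection{The sextic with nine cusps.}
\mbox{}

A conic tangent to the three axes has extended braid monodromy $(\sigma_2^4,\sigma_1)$, see~\cite[\S6.3]{ACO}, and $\Delta_3^2c^{-1}=\sigma_1^{\sigma_2^2}$. Take $n=3$ and $\eta:=s_5s_3s_4$. Then
\[
A:=\hat\rho(\sigma_1)=s_1s_3s_5,\qquad
G:=\hat\rho(\sigma_2^2)=s_5s_4s_3s_2s_3^{-1}s_5^{-1}=\eta*(s_3s_2).
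\]
The monodromy $\bigl(G^2,(G^2)^A,(G^2)^{A^2},A^3,(A^3)^G\bigr)$ of the transform is generic at infinity. Each of its first three entries comes from a cusp with vertical tangent, and each of the last two from three cusps with non-vertical tangents. A generic monodromy is the concatenation of
\[
(A^{-j}\eta)*(s_2^{s_3},s_3^3)\quad(j=0,1,2),\qquad(s_1^3,s_3^3,s_5^3),\qquad(s_1^3,s_3^3,s_5^3)^G.
\]

\begin{thebibliography}{99}

\bibitem{Artal} E.~Artal Bartolo, \emph{Topology of complex plane curves: braid monodromy, local and global problems}, arXiv:2604.26596 (2026).

\bibitem{ACO} E.~Artal Bartolo, J.I.~Cogolludo-Agust\'in and J.~Ortigas-Galindo, \emph{Kummer covers and braid monodromy}, J. Inst. Math. Jussieu \textbf{13} (2014), 633--670; arXiv:1205.5427.

\bibitem{AK} D.~Auroux and L.~Katzarkov, \emph{A degree doubling formula for braid monodromies and Lefschetz pencils}, Pure Appl. Math. Q. \textbf{4} (2008), 237--318.

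\bibitem{BDM} D.~Bessis, F.~Digne and J.~Michel, \emph{Springer theory in braid groups and the Birman--Ko--Lee monoid}, Pacific J. Math. \textbf{205} (2002), 287--309.

\bibitem{Bi} J.S.~Birman, \emph{Braids, links, and mapping class groups}, Ann. of Math. Stud., vol.~82, Princeton Univ. Press, 1974.

\bibitem{Cl} A.~Clebsch, \emph{Zur Theorie der Riemann'schen Fl\"ache}, Math. Ann. \textbf{6} (1873), 216--230.

\bibitem{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton Univ. Press, 2012.

\bibitem{GW} J.~Gonz\'alez-Meneses and B.~Wiest, \emph{On the structure of the centralizer of a braid}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{37} (2004), 729--757.

\bibitem{KT} C.~Kassel and V.~Turaev, \emph{Braid groups}, Grad. Texts in Math., vol.~247, Springer, 2008.

\bibitem{KP} R.P.~Kent~IV and D.~Peifer, \emph{A geometric and algebraic description of annular braid groups}, Internat. J. Algebra Comput. \textbf{12} (2002), 85--97.

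\bibitem{Mo} B.G.~Moishezon, \emph{Stable branch curves and braid monodromies}, Algebraic geometry (Chicago, 1980), Lecture Notes in Math., vol.~862, Springer, 1981, pp.~107--192.

\bibitem{Or} S.Yu.~Orevkov, \emph{On the Hurwitz action on quasipositive factorizations of $3$-braids}, arXiv:1409.4726 (2014).

\bibitem{Se} V.~Sergiescu, \emph{Graphes planaires et pr\'esentations des groupes de tresses}, Math. Z. \textbf{214} (1993), 477--490.

\bibitem{Suciu} A.I.~Suciu, \emph{Twisted pencils of quartics, braid monodromy factorizations, and non-Hopfian Hurwitz curves}, arXiv:2611.11092 (2026).

\end{thebibliography}

\end{document}
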